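\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\dist}{dist}

\title[Quasilocality of the Widom--Rowlinson model under spin flip]
{Loss and recovery of quasilocality for the Widom--Rowlinson model
under spin flip: A short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gibbsianness, point processes, Widom--Rowlinson model,
spin-flip dynamics, quasilocality}
\subjclass[2020]{Primary 82C21; secondary 60K35}

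\begin{document}

\begin{abstract}
Jahnel and K\"ulske classified the times and intensities at which the
continuum Widom--Rowlinson model, evolved by independent spin flips, has an
(almost surely) quasilocal specification. We give a short proof of the
immediate loss of quasilocality, of the full measure of discontinuities, and
of the sharp recovery, with the same exponential rate. One application of
Fubini's theorem reduces all assertions about arbitrary specifications to an
explicit one-point formula on finite graphs.

One entry of the classification is incorrect: the symmetric plus state at
infinite time is almost surely quasilocal even when it percolates. We prove
this, and we prove all other entries as stated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gibbsian point particle systems under transformations}
A measure is quasilocally Gibbs if its conditional probabilities in bounded
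regions can be chosen to depend continuously on distant boundary conditions.
Very simple transformations can destroy this property \cite{EFS}. For
particles in Euclidean space the first example is due to Jahnel and K\"ulske
\cite{JK}. They start from the Widom--Rowlinson model (WRM) \cite{WR}, a gas
of plus and minus particles in which opposite colors keep a minimal
distance, and let the colors flip independently.

Conditional probabilities are defined only almost everywhere, and in the
continuum every prescribed nonempty pattern has probability zero. So a
discontinuity of one version does not by itself say anything about the other
versions. This point accounts for much of the length of \cite{JK}, and it is
the main one that we simplify.

\subsection{Results on the WRM under spin flip}
Let $\lambda_+\ge\lambda_-$ be the intensities, and define $t_G\in(0,\infty]$
by $\tanh t_G=\lambda_-/\lambda_+$. For $0<t\le t_G$ no specification of the
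evolved measure is quasilocal. For $0<t<t_G$ almost every configuration with
an infinite cluster is a discontinuity point of any given specification,
whereas without percolation there is an almost surely quasilocal one. The
evolved plus state is almost surely quasilocal at $t_G$, and it is quasilocal
with exponential bounds after $t_G$.

These are Theorems 3.1--3.4 of \cite{JK}, with one exception. For
$\lambda_+=\lambda_-$ and $t=t_G=\infty$, it is asserted there that a
percolating plus state is \emph{not} almost surely quasilocal. We prove the
opposite, and locate the error after Theorem~\ref{t:crit}.

\subsection{Lattice spins and random clusters}
Dynamical Gibbs-non-Gibbs transitions were discovered for the Ising model
\cite{EFHR}. Analogues of \cite{JK} are known on lattices \cite{KK}, where one
can work with single-site conditional probabilities, and on trees \cite{BKK}.
Potentials for the evolved continuum model are constructed in \cite{JK2}.
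Papangelou intensities, the continuum substitute for single-site
probabilities, are used to detect non-quasilocality in random environments
in \cite{JKZ}. We know of no second proof of the results of \cite{JK}.

Our correction has a classical lattice counterpart. The random-cluster model
is not quasilocal \cite[Section 4.5.3]{EFS}, but it is almost surely
quasilocal when its infinite cluster is unique \cite{PV,Gr}.

\subsection{Ideas of proof}
From \cite{JK} we take the explicit specification, the use of an empty shell
to decouple a region, and the two sources of discontinuity, namely recoloring
a long cluster and joining two arms far away. No lemma of that paper is used.
The argument is shortened in three places.

First, any specification agrees with the explicit one on all finite
configurations outside a Lebesgue null set, provided they are suitably
continued far away. We fix a point set none of whose finite subsets is
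exceptional. On this set we can delete and recolor points at will, as on a
lattice, and it remains to evaluate the one-point formula \eqref{e:kappa}.
This replaces five separate integral arguments in \cite{JK}, three of which
need Lebesgue's differentiation theorem.

Second, we get the DLR equations by also conditioning on the time-zero colors
far away. The resulting kernel is eventually \emph{equal} to the desired one,
so no estimate is required. Third, we compare weights multiplicatively, which
gives the exponential bound directly and with an explicit constant.

Beyond standard facts on Poisson processes and the plus state, the only
outside input is a Burton--Keane theorem. It serves only for the corrected
entry.

\subsection{Organisation of the manuscript}
Section~\ref{s:gibbs} fixes the notions of Gibbsianness and
Section~\ref{s:model} states the theorems. The supporting results are listed
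in Section~\ref{s:strategy}, and the proofs follow in Section~\ref{s:proofs}.
The appendix proves two percolation properties of the plus state.

\section{Gibbs point processes}\label{s:gibbs}
Let $d\ge2$. A \emph{configuration} $\om$ is a locally finite subset of $\R^d$
whose points $x$ carry colors $s_x\in\{+,-\}$. We write $\om_\La$ for its
restriction to $\La$, and juxtaposition for unions. The $\sigma$-algebra
generated by $\om_\La$ is $\F_\La$, and $\F^b_\La$ denotes the bounded
$\F_\La$-measurable functions, with supremum norm $\|\cdot\|$. By
$\La\Subset\R^d$ we mean a bounded Borel set, and $B_n$ is the open ball of
radius $n$ around the origin.

A \emph{specification} is a family of probability kernels
$\gamma_\La(\cdot|\om)$, $\La\Subset\R^d$, that resample $\om_\La$, depend only
on $\om_{\La^c}$, and satisfy $\gamma_\Delta\gamma_\La=\gamma_\Delta$ for
$\La\subset\Delta$. It is a specification \emph{for} $\nu$ if each
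$\gamma_\La$ is a version of $\nu(\cdot|\F_{\La^c})$.

\subsection{Gibbsianness for point processes}
Write $\om^k\Rightarrow\om$ if, for every $n$, we have
$\om^k_{B_n}=\om_{B_n}$ for all large $k$. This is convergence of all bounded
local observables, that is, convergence in the $\tau$-topology of \cite{JK}.

\begin{defn}
A configuration $\om$ is \emph{good} for $\gamma$ if
$\gamma_B(f|\om^k)\to\gamma_B(f|\om)$ for all balls $B$, all $f\in\F_B^b$ and
all $\om^k\Rightarrow\om$. Otherwise it is \emph{bad}. A measure $\nu$ is
\emph{q-Gibbs} if it has a specification for which all configurations are
good. It is \emph{asq-Gibbs} if it has one for which $\nu$-almost all
configurations are good.
\end{defn}

\section{The Widom--Rowlinson model under independent spin-flip dynamics}
\label{s:model}
Fix $a>0$ and $\lambda_+\ge\lambda_->0$, and put $\alpha=\lambda_+/\lambda_-$.
Two points are \emph{neighbors} if their distance is less than $2a$.
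\emph{Clusters} are the connected components of this graph, regardless of
color.

Under a \emph{Gibbs measure} $\mu$ of the WRM, the configuration in
$\La\Subset\R^d$, given the one outside, consists of independent Poisson
processes of plus and minus points with intensities $\lambda_\pm$, conditioned
on there being no neighbors of opposite color. Thus clusters are
monochromatic, $\mu$ is locally absolutely continuous with respect to a
Poisson process, and
\begin{equation}\label{e:void}
\mu(\La\text{ is empty}\,|\,\F_{\La^c})\ge e^{-(\lambda_++\lambda_-)|\La|}.
\end{equation}
Let $\mu_n^+$ be the model in $B_n$ with plus boundary condition, which forbids
minus points at distance less than $2a$ from $B_n^c$. As in \cite{JK}, we take
the standard construction of the plus state for granted, see \cite{CCK} and
\cite[Section 10.2]{GHM}: $\mu_n^+(f)\to\mu^+(f)$ for all bounded local $f$,
where $\mu^+$ is a translation-invariant extremal Gibbs measure. In particular
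$\mu^+$ is tail trivial and ergodic.

For $0<t\le\infty$, the measure $\mu_t$ arises from $\mu$ by keeping the
positions and changing the colors independently according to
\[
p_t(s,s)=\tfrac12(1+e^{-2t}),\qquad p_t(s,-s)=\tfrac12(1-e^{-2t}).
\]
The critical time is
$t_G=\frac12\log\frac{\lambda_++\lambda_-}{\lambda_+-\lambda_-}$, so that
$\coth t_G=\alpha$. In the symmetric model $\alpha=1$ we have $t_G=\infty$.

\subsection{Main results}
The starting measures considered in \cite{JK} are $\mu^+$ if $\alpha>1$, and
all Gibbs measures if $\alpha=1$. Let $\theta(\mu)$ be the probability that
there is an infinite cluster. \emph{Low intensity} means $\theta=0$. The
\emph{high-intensity regime} consists of the parameters for which the starting
measures have $\theta>0$. In that regime in fact $\theta=1$. For $\mu^+$ this
is tail triviality. If $\alpha=1$ and $\theta(\mu)<1$, then conditioning $\mu$
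on the tail event of no percolation would give a Gibbs measure with
$\theta=0$. Both regimes occur \cite{CCK}.

\begin{thm}\label{t:q}
Let $\alpha>1$ and $t_G<t\le\infty$, and define $R>0$ by
$2a/R=\log\alpha-\log\coth t$. Then $\mu_t^+$ is q-Gibbs. It has a
specification $\gamma$ such that
\begin{equation}\label{e:exp}
|\gamma_B(f|\om)-\gamma_B(f|\om')|
\le 2\alpha\,(3+r/a)^d\,\|f\|\,e^{-\dist(B,\La^c)/R}
\end{equation}
whenever $B$ is a ball of radius $r$, $f\in\F^b_B$, and $\om,\om'$ agree on
$\La\setminus B$.
\end{thm}

\begin{thm}\label{t:low}
Let $\mu$ be any Gibbs measure and $0<t\le t_G$. Then $\mu_t$ is not q-Gibbs.
If $\theta(\mu)=0$, it is asq-Gibbs.
\end{thm}

\begin{thm}\label{t:high}
Let $\mu$ be any Gibbs measure, $0<t<t_G$, and $\tg$ any specification for
$\mu_t$. Then $\mu_t$-almost every configuration with an infinite cluster is
bad for $\tg$. In particular, $\mu_t$ is not asq-Gibbs if $\theta(\mu)>0$, and
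in the high-intensity regime the good configurations form a null set.
\end{thm}

Theorem~\ref{t:high} also covers parameters, should there be any, at which
percolating and non-percolating Gibbs measures coexist. It bounds the mass of
the good configurations by $1-\theta(\mu)$. This is optimal, since by
Propositions~\ref{p:spec} and~\ref{p:good} the bound is attained whenever
$\mu$ has no infinite minus cluster.

\begin{thm}\label{t:crit}
For all $\lambda_+\ge\lambda_-$, the measure $\mu^+_{t_G}$ is asq-Gibbs but
not q-Gibbs.
\end{thm}

For $\alpha=1$ and high intensity this refutes the first part of
\cite[Theorem 3.4]{JK}. That part rests on \cite[Proposition 4.14]{JK}, which
claims that truncating the infinite clusters changes the conditional
probability of an empty ball by a fixed amount. Its proof compares only the
two partition functions. But if there is a single infinite cluster outside the
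ball, a distant truncation multiplies the numerator and the partition function
by the same factor $2$, and nothing changes.

\begin{table}[ht]
\caption{The classification. The starred entry differs from \cite{JK} when
$\alpha=1$. The last row is void when $\alpha=1$.}
\begin{tabular}{c|c|c|c}
time & high intensity & low intensity & Theorems\\ \hline
$0<t<t_G$ & non-asq & asq, non-q & \ref{t:low}, \ref{t:high}\\
$t=t_G$ & asq, non-q (for $\mu^+$)$^*$ & asq, non-q & \ref{t:low}, \ref{t:crit}\\
$t_G<t\le\infty$ & q & q & \ref{t:q}
\end{tabular}
\end{table}

\section{Strategy of proofs}\label{s:strategy}

\subsection{Notations}
Fix $0<t\le\infty$. Put $u_\pm(s)=\lambda_\pm p_t(\pm,s)>0$ and
$\rho(s)=u_-(s)/u_+(s)$, so that
\[
\rho(+)=\alpha^{-1}\tanh t\ \le\ \rho(-)=\alpha^{-1}\coth t.
\]
The three regimes $t<t_G$, $t=t_G$, $t>t_G$ correspond to $\rho(-)>1$,
$\rho(-)=1$, $\rho(-)<1$. For a cluster $C$ let
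\[
\rho(C)=\prod_{x\in C}\rho(s_x)\quad\text{if $C$ is finite},\qquad
\rho(C)=0\quad\text{if $C$ is infinite}.
\]
For finite $C$ this is the \emph{switch} of \cite{JK}, the odds that $C$ was
minus at time zero. Let $\Pi_\La$ be the Poisson process on $\La$ in which
color $s$ has intensity $u_+(s)$, and let
$\bar\La=\{z:\dist(z,\La)<2a\}$. Points of distinct clusters are centers of
disjoint balls of radius $a$. Hence, for a ball $B$ of radius $r$,
\begin{equation}\label{e:K}
\text{at most $K=(3+r/a)^d$ clusters of any configuration meet $\bar B$.}
\end{equation}

\subsection{Finite-volume conditional probabilities}
Let $\sigma$ be a sample of a Gibbs measure $\mu$, and let $\om$ be the
configuration it has become at time $t$. For $C\subset\La$ write $C\sim\pm$
if $C$ has a neighbor in $\La^c$ whose color at time zero is $\pm$.

\begin{lem}\label{l:finite}
Given $\sigma_{\La^c}$ and $\om_{\La^c}$, the law of $\om_\La$ has a
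$\Pi_\La$-density proportional to
\begin{equation}\label{e:finite}
\prod_{C\text{ cluster of }\om_\La}
\bigl(\one\{C\not\sim-\}+\rho(C)\one\{C\not\sim+\}\bigr).
\end{equation}
\end{lem}

\subsection{The infinite-volume specification, q- and asq-Gibbsianness}
From now on $\gamma$ denotes the following kernels, called $\gamma^\infty$ in
\cite{JK}. For $\zeta$ a configuration in $\La$,
\[
\gamma_\La(d\zeta|\om)\propto W_\La(\zeta\om_{\La^c})\,\Pi_\La(d\zeta),
\qquad
W_\La(\om)=\prod_{\substack{C\text{ cluster of }\om\\
C\cap\bar\La\ne\emptyset}}\bigl(1+\rho(C)\bigr).
\]

\begin{prop}\label{p:spec}
The kernels $\gamma$ form a specification, and
$\gamma_\La(\La\text{ is empty}\,|\,\om)\ge e^{-(\lambda_++\lambda_-)|\La|}$.
If a Gibbs measure $\mu$ almost surely has no infinite minus cluster, then
$\gamma$ is a specification for $\mu_t$.
\end{prop}

\begin{prop}\label{p:good}
If $t>t_G$, then $\gamma$ satisfies \eqref{e:exp}. Moreover, $\om$ is good for
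$\gamma$ in each of these cases:
\begin{enumerate}
\item[(i)] $\om$ has no infinite cluster;
\item[(ii)] $\alpha>1$, $t=t_G$, and for every ball $B$ each infinite cluster
of $\om_{B^c}$ has infinitely many plus points;
\item[(iii)] $\alpha=1$, $t=\infty$, and for every ball $B$ the configuration
$\om_{B^c}$ has at most one infinite cluster.
\end{enumerate}
\end{prop}

\subsection{Non-asq- and non-q-Gibbsianness}
For a finite configuration $\xi$, a position $x$ and a color $s$, define the
Papangelou intensity
\begin{equation}\label{e:kappa}
\kappa_s(x,\xi)=u_+(s)\prod_C\frac{1}{1+\rho(C)}
+u_-(s)\prod_C\frac{\rho(C)}{1+\rho(C)},
\end{equation}
where $C$ runs over the clusters of $\xi\setminus\{x\}$ that contain a neighbor
of $x$. The next lemma is our only contact with unknown specifications.

\begin{lem}\label{l:transfer}
Let $\mu$ be any Gibbs measure and $\tg$ any specification for $\mu_t$. There
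are Lebesgue null sets $\mathcal N_j\subset(\R^d)^j$, $j\ge1$, with the
following property. Call a locally finite set $X$ \emph{generic} if, for all
$j$, no $j$-tuple of distinct points of $X$ lies in $\mathcal N_j$. If $X$ is
generic, $x\in X$, and $\om$ is good for $\tg$, then for $s=\pm$ the limit
\[
\lim_{k\to\infty}\kappa_s(x,\xi^k)
\]
exists and is the same for all sequences $\xi^k\Rightarrow\om$ of finite
configurations with positions in $X$.
\end{lem}

\begin{prop}\label{p:bad}
In the setting of Lemma~\ref{l:transfer} the following hold.
\begin{enumerate}
\item[(a)] If $t<t_G$, every configuration with generic positions and an
infinite cluster is bad for $\tg$.
\item[(b)] If $t\le t_G$, some configuration is bad for $\tg$.
\end{enumerate}
\end{prop}

\section{Proofs}\label{s:proofs}

\subsection{Proofs of supporting results}
We begin with an identity that is used twice. Fix $B\Subset\R^d$ and $\om$.
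Let $N$ be the finite set of points of $\om$ in $\bar B\setminus B$, let $C_y$
be the cluster of $y\in N$ in $\om_{B^c}$, and let $N_\infty$ be the set of
those $y$ for which $C_y$ is infinite. Call $n$ \emph{large} if $B_{n-2a}$
contains $\bar B$ and all the finite $C_y$.

Let $n$ be large, let $\om'$ agree with $\om$ on $B_n$, and let $\zeta$ be a
configuration in $B$. The clusters of $\zeta\om'_{B^c}$ that meet $\bar B$ but
not $N_\infty$ are made of points of $\zeta$ and finite sets $C_y$, and they
have no neighbor outside $B_n$. So they do not depend on $\om'$. For
$\om'=\om$ they are exactly the finite clusters meeting $\bar B$. Hence
\begin{equation}\label{e:split}
W_B(\zeta\om'_{B^c})=W_B(\zeta\om_{B^c})
\prod_{\substack{C\text{ cluster of }\zeta\om'_{B^c}\\
C\cap N_\infty\neq\emptyset}}\bigl(1+\rho(C)\bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:finite}]
Without the hard-core constraint, the points in $\La$ with initial color $\pm$
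and final color $s$ form independent Poisson processes of intensities
$u_\pm(s)$. The constraint says that the initial color is constant on each
cluster and agrees with that of its neighbors in $\La^c$. Summing over initial
colors therefore gives $\om_\La$ the weight
\[
\prod_C\Bigl(\one\{C\not\sim-\}\prod_{x\in C}u_+(s_x)
+\one\{C\not\sim+\}\prod_{x\in C}u_-(s_x)\Bigr).
\]
Absorb $\prod_xu_+(s_x)$ into $\Pi_\La$. The flips outside $\La$ are
independent of all this, so conditioning on $\om_{\La^c}$ has no further
effect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spec}]
Since $1+bc\le(1+b)(1+c)$ for $b,c\ge0$, we have
\[
1\le W_\La(\zeta\om_{\La^c})\le
W_\La(\om_{\La^c})\prod_{x\in\zeta}(1+\rho(s_x)).
\]
The last product has $\Pi_\La$-expectation $e^{\lambda_-|\La|}$, and
$\Pi_\La(\zeta=\emptyset)=e^{-\lambda_+|\La|}$. So $\gamma_\La$ is well defined
and obeys the stated lower bound. For $\La\subset\Delta$, the quotient
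$W_\Delta/W_\La$ involves only clusters that miss $\bar\La$, and these do not
depend on the configuration in $\La$. As
$\Pi_\Delta=\Pi_\La\otimes\Pi_{\Delta\setminus\La}$, conditioning
$\gamma_\Delta$ on the configuration off $\La$ gives $\gamma_\La$. This is
consistency.

Now suppose that all infinite clusters of $\sigma$ are almost surely plus. Fix
$B\Subset\R^d$ and $f\in\F_B^b$, and let $\mathcal H_n$ be generated by
$\om_{B^c}$ and $\sigma_{B_n^c}$. By Lemma~\ref{l:finite} with
$\La=B_n\supset\bar B$, the law of $\om_B$ given $\mathcal H_n$ has at $\zeta$
a density proportional to the product \eqref{e:finite} over the clusters of
$\zeta\om_{B_n\setminus B}$ that meet $\bar B$. The other factors do not
depend on $\zeta$.

Suppose that $n$ is large. As seen above, the clusters missing $N_\infty$ have
no neighbor outside $B_n$ and contribute $W_B(\zeta\om_{B^c})$. A cluster
meeting $N_\infty$ does have neighbors outside $B_n$. Each of them lies in an
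infinite $C_y$ and so was plus at time zero. Such a cluster contributes the
factor $1$. Thus, almost surely,
\[
\mathbb E[f(\om)|\mathcal H_n]=\gamma_B(f|\om)\quad\text{for all large }n.
\]
Taking conditional expectations given $\om_{B^c}$, bounded convergence yields
$\mu_t(f|\F_{B^c})=\gamma_B(f|\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:good}]
Suppose two probability measures have densities proportional to $WV$ and
$WV'$, where $1\le V,V'\le e^\delta$. Both dominate $e^{-\delta}$ times the
probability measure with density proportional to $W$. Hence
\begin{equation}\label{e:compare}
\text{their expectations of $f$ differ by at most }
2(1-e^{-\delta})\|f\|\le2\delta\|f\|.
\end{equation}

Let $t>t_G$, so that $\alpha^{-1}\le\rho(-)=e^{-2a/R}<1$. We may assume
$D=\dist(B,\La^c)>0$. The clusters of $\zeta\om_{B^c}$ at distance at least
$2a$ from $\La^c$ are the same as those of $\zeta\om'_{B^c}$. Let $W(\zeta)$
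be their contribution to $W_B$. In either configuration, any other cluster
meeting $\bar B$ comes within $2a$ of both $B$ and $\La^c$. It thus has at
least $D/(2a)-1$ points, and so $\rho(C)\le\alpha e^{-D/R}$. By \eqref{e:K} we
can apply \eqref{e:compare} with $\delta=K\alpha e^{-D/R}$. This gives
\eqref{e:exp}.

For the remaining claims fix a ball $B$, let $\om'$ agree with $\om$ on $B_n$
with $n$ large, and consider the last product in \eqref{e:split}.

(i) The product is empty, so $\gamma_B(f|\om')=\gamma_B(f|\om)$.

(ii) Here $\rho(-)=1$ and $\rho(+)=\alpha^{-2}$. The cluster of each
$y\in N_\infty$ in $\om_{B_n\setminus B}$ has at least $m_n$ plus points, where
$m_n\to\infty$. So \eqref{e:compare} applies with
$\delta=K\alpha^{-2m_n}\to0$.

(iii) Here $\rho(C)=1$ for all finite $C$. We may assume
$N_\infty\ne\emptyset$. After increasing $n$, the set $N_\infty$ lies in a
single cluster of $\om_{B_n\setminus B}$, so the product has a single factor.
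Adding $\zeta$ attaches only finitely many points to the cluster of $N_\infty$
in $\om'_{B^c}$. The factor is therefore $2$ if that cluster is finite and $1$
otherwise, \emph{whatever $\zeta$ is}. It cancels in the normalization, and
$\gamma_B(f|\om')=\gamma_B(f|\om)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:transfer}]
Let $B$ be a ball with rational center and radius. Let $E_0$ be the event that
$B$ is empty, and $E_s$ the event that $B$ contains exactly one point, of color
$s$. Take an integer $n$ with $B\subset B_n$, and condition $\mu_t$ on the
shell $B_{n+2a}\setminus B_n$ being empty. This event lies in $\F_{B_n^c}$ and
has positive probability by \eqref{e:void}. By Lemma~\ref{l:finite}, the
configurations inside and outside $B_n$ become independent, and the inner one
has a strictly positive $\Pi_{B_n}$-density proportional to
$\prod_C(1+\rho(C))$. Computing the conditional law in $B$ in two ways gives
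\begin{equation}\label{e:agree}
\tg_B(E|\xi\eta)=\gamma_B(E|\xi),\qquad E\in\{E_0,E_+,E_-\},
\end{equation}
for $\Pi_{B_n\setminus B}$-almost every $\xi$ and almost every outer
configuration $\eta$. By Fubini's theorem we can fix one $\eta=\eta^{B,n}$ in
$B_n^c$ for which \eqref{e:agree} holds for almost every $\xi$.

Let $\mathcal N_j$ consist of the tuples which, with some coloring, form an
exceptional $\xi$ for some pair $(B,n)$. This is a null set, because there are
countably many pairs and both colors have positive intensity. The empty
configuration has positive mass and is never exceptional. Add to
$\mathcal N_2$ the pairs at distance exactly $2a$.

Let $X$, $x$, $\om$ and $\xi^k$ be as in the lemma. Choose a rational ball
$B\ni x$ so small that $X\cap B=\{x\}$ and all points of $B$ have the same
neighbors in $X\setminus\{x\}$. Choose $n_k\to\infty$ such that $B_{n_k}$
contains $B$ and $\xi^k$. Then $\xi^k\eta^{B,n_k}\Rightarrow\om$. Since $X$ is
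generic and $\om$ is good, \eqref{e:agree} gives
\[
\gamma_B(E|\xi^k)=\tg_B(E|\xi^k\eta^{B,n_k})\longrightarrow\tg_B(E|\om),
\qquad E\in\{E_0,E_+,E_-\}.
\]
The limit for $E_0$ is positive by Proposition~\ref{p:spec}. A single point
placed anywhere in $B$ merges exactly the clusters $C$ in \eqref{e:kappa}, so
\[
\frac{\gamma_B(E_s|\xi^k)}{\gamma_B(E_0|\xi^k)}
=|B|\,u_+(s)\,\frac{1+\rho(s)\prod_C\rho(C)}{\prod_C(1+\rho(C))}
=|B|\,\kappa_s(x,\xi^k).
\]
Hence $|B|\,\kappa_s(x,\xi^k)\to\tg_B(E_s|\om)/\tg_B(E_0|\om)$, which does not
depend on the sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bad}]
(a) Let $X$ be the set of positions of $\om$, and let $x$ lie in an infinite
cluster. Then at least one neighbor of $x$ lies in an infinite cluster of
$X\setminus\{x\}$. For $m>k$, let $\xi^{k,\pm}$ consist of $\om_{B_k}$ and the
points of $X$ in $B_m\setminus B_k$, the latter all colored $\pm$.

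For each such neighbor, its cluster in $\xi^{k,\pm}\setminus\{x\}$ grows without
bound as $m\to\infty$, while its part in $B_k$ stays bounded. Since
$\rho(+)<1<\rho(-)$, we can choose $m=m(k)$ such that all these clusters have
$\rho<1/k$ in $\xi^{k,+}$ and $\rho>k$ in $\xi^{k,-}$. For large $k$, the other
clusters in \eqref{e:kappa} are fixed finite clusters of $\om\setminus\{x\}$.
Therefore
\[
\kappa_s(x,\xi^{k,+})\to c_+u_+(s),\qquad
\kappa_s(x,\xi^{k,-})\to c_-u_-(s),
\]
with constants $c_\pm>0$ that do not depend on $s$. The ratio
$\kappa_+/\kappa_-$ tends to $\coth t$ along the first sequence and to
$\tanh t$ along the second. These differ because $t<\infty$. Both sequences
converge to $\om$, so $\om$ is bad by Lemma~\ref{l:transfer}.

(b) For $v\in\Z^d$ let $x_v$ be independent and uniform in the ball of radius
$a/10$ around $1.7a\,v$. Each of the countably many tuples of distinct $x_v$
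has a density, so we can fix a realization for which $X=\{x_v:v\in\Z^d\}$ is
generic. Since $1.7+0.2<2<1.7\sqrt2-0.2$, the neighbor graph of $X$ is that of
$\Z^d$. We identify the two and color all points minus.

Let $\om$ be the first coordinate axis. If $t<t_G$, it is bad by (a). Let
$t=t_G$, so that every finite minus cluster has $\rho=1$. In the first
coordinate plane consider the segment $[-k,k]\times\{0\}$ and the boundary of
the rectangle $[-k,k]\times[0,k]$. Both converge to $\om$ as $k\to\infty$.
Removing the origin leaves two clusters in the first case and one in the
second. So $\kappa_s$ at the origin equals
\[
\tfrac14\bigl(u_+(s)+u_-(s)\bigr)\qquad\text{and}\qquad
\tfrac12\bigl(u_+(s)+u_-(s)\bigr),
\]
respectively. By Lemma~\ref{l:transfer}, $\om$ is bad.
\end{proof}

\subsection{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{t:q}]
By Lemma~\ref{l:perc}(a) and Proposition~\ref{p:spec}, $\gamma$ is a
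specification for $\mu_t^+$. Proposition~\ref{p:good} gives \eqref{e:exp},
which makes every configuration good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
The first claim is Proposition~\ref{p:bad}(b). The second follows from
Propositions~\ref{p:spec} and~\ref{p:good}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
A Poisson process is almost surely generic. By local absolute continuity, so
is the set of positions under $\mu_t$. Apply Proposition~\ref{p:bad}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
By Theorem~\ref{t:low}, only asq-Gibbsianness remains to be shown.

Let $\alpha>1$. Again $\gamma$ is a specification for $\mu^+_{t_G}$. Given
$\sigma$, only countably many sets arise as infinite clusters after deleting
finitely many points. At time $t_G$ the points are independently plus with
probability at least $p_{t_G}(-,+)>0$. So almost surely each of these sets has
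infinitely many plus points, and Proposition~\ref{p:good}(ii) applies.

Let $\alpha=1$. By Lemma~\ref{l:perc}(b) and tail triviality, one of the two
colors almost surely has no infinite cluster under $\mu^+$. Thus
Proposition~\ref{p:spec} applies to $\mu^+$ or to its color reversal. These two
Gibbs measures have the same image at $t=\infty$, so $\gamma$ is a
specification for $\mu^+_\infty$. Almost every configuration is good for it,
by Lemma~\ref{l:perc}(b) and Proposition~\ref{p:good}(iii).
\end{proof}

\section{Appendix}

\subsection{Percolation properties of the plus state}
Part (b) of the next lemma is needed only for the corrected entry. It uses the
following form of the Burton--Keane theorem \cite{BK}, due to Holroyd and Soo
\cite[Theorem 6]{HS}. \emph{Let $X$ be a translation-invariant ergodic point
process on $\R^d$ that is insertion-tolerant, meaning that
$\mathbb P(X\in A)=0$ implies $\int\mathbb P(X\cup\{z\}\in A)\,dz=0$. Then the
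union of the open balls of radius $a$ around its points almost surely has at
most one unbounded component.}

\begin{lem}\label{l:perc}
The following hold $\mu^+$-almost surely.
\begin{enumerate}
\item[(a)] If $\alpha>1$, there is no infinite minus cluster.
\item[(b)] If $\alpha=1$, there is at most one infinite cluster, and this
remains true after deleting the points in any ball.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Under $\mu_n^+$, given the positions, a cluster $C$ is minus with
probability either $0$ or $1/(1+\alpha^{|C|})$. Fix a ball $B$. By
\eqref{e:K}, the event that some connected set of $k$ minus points meets $B$
has probability at most $K\alpha^{-k}$. This event is local, so the bound
passes to $\mu^+$. Let $k\to\infty$, and then $B\uparrow\R^d$.

(b) Let $X$ be the set of positions. Under $\mu_n^+$ it has a density
proportional to $2^{k(X)}$ with respect to the Poisson process of intensity
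$\lambda_+$ on $B_n$, where $k(X)$ counts the clusters at distance at least
$2a$ from $B_n^c$. As in \cite{CCK}, a new point touches at most $3^d$
clusters, so it lowers $k$ by at most $3^d$. Let $S\subset B_n$ be a ball and
$A\subset\{|X\cap S|=j\}$ an event. The Mecke equation \cite[Theorem 4.1]{LP}
gives
\[
j\,\mu_n^+(X\in A)
=\lambda_+\int_S\mu_n^+\bigl(\one_A(X\cup\{z\})\,
2^{k(X\cup\{z\})-k(X)}\bigr)\,dz
\ge\lambda_+2^{-3^d}\int_S\mu_n^+(X\cup\{z\}\in A)\,dz.
\]
For local $A$, the inequality between the outer terms passes to $\mu^+$. Both
sides are finite measures in $A$, so it extends to all events
$A\subset\{|X\cap S|=j\}$ by the monotone class theorem. Since $j$ and $S$ are
arbitrary, $X$ is insertion-tolerant under $\mu^+$. Hence it has at most one
infinite cluster.

If $X\setminus B_n$ had two infinite clusters with positive probability, then
by \eqref{e:void} so would $X$. Finally, for any ball $B\subset B_n$, each
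infinite cluster of $X\setminus B$ contains an infinite cluster of
$X\setminus B_n$. This gives the claim for all balls simultaneously.
\end{proof}

\end{document}
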